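\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newtheorem{alg}{Algorithm}

\begin{document}

\title{Polynomial-time approximation of least-area unoriented surfaces in cubical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\T$ be the periodic cubical lattice of side $L$ in a fixed dimension $d\geq 3$, and let its squares carry weights in a fixed interval $[1,W]$. We give a deterministic polynomial-time algorithm which, for any $1$-boundary $\gamma$ of $\T$ with coefficients in $\Z_2$, finds a $2$-chain with boundary $\gamma$ whose weight is at most $1+(\log_2 L)^{-1/(400d)}$ times the minimum. The same holds in a prescribed homology class. This yields efficient polynomial-time approximation schemes for the unoriented lattice Plateau problem, for minimum-weight decoding of loop-like syndromes in the toric codes of dimension three and four, and for the frustration index of the three-dimensional $\pm J$ spin glass. The proof shows that a chain which is not nearly minimal can be improved by adding a cycle of bounded density, and that most slices of such a cycle can be recorded accurately with $o(\log L)$ bits.
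\end{abstract}


\section{Introduction}

\subsection{The results}

Plateau's problem asks for a surface of least area spanning a given closed curve. It has a simple combinatorial version. Let $\T$ be the $d$-dimensional periodic cubical lattice of side $L$. With coefficients in $\Z_2$, a $2$-chain $S$ of $\T$ is a set of unit squares, and its boundary $\partial S$ is the set of edges lying on an odd number of them. Given a boundary $\gamma$, one looks for a chain $S$ with $\partial S=\gamma$ and with as few squares as possible. These coefficients allow nonorientable surfaces to compete.

The same problem arises in quantum error correction. In the toric codes of dimension three and four, qubits sit on the squares of $\T$, a bit-flip error is a $2$-chain, and the measured syndrome is its boundary (see \cite{DKLP02}). Minimum-weight decoding is then exactly the problem above. It also arises in statistical mechanics. In a three-dimensional Ising spin glass, the squares dual to the unsatisfied bonds form a $2$-chain, and flipping spins changes this chain by a boundary. A ground state is a least-area chain in the resulting homology class.

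With integer coefficients and in codimension one, least-area chains can be computed by linear programming \cite{Sul90,DHK11,DH11}. Modulo $2$ the situation is different. Chen and Freedman \cite{CF11} proved that, in general complexes, finding a minimal homologous cycle is NP-hard within every constant factor. Borradaile, Maxwell and Nayyeri \cite{BMN20} proved that finding a minimal spanning $2$-chain is APX-hard for complexes embedded in $\R^3$. They also gave an $O(\sqrt{\log N})$-approximation for complexes with $N$ cells in codimension one. In a lattice, an additive error $\eps N$ can be reached by working in boxes of bounded size, but this gives no information when the optimum is much smaller than $N$.

For decoding, Gu, Wang and Kubica \cite{GWK26} and Walters \cite{Wal26} recently obtained polynomial-time approximation schemes. The former builds on Arora's scheme for the travelling salesman problem \cite{Aro98}. Both concern point-like defects joined by string-like errors. As far as we know, no polynomial-time approximation scheme was available for loops spanned by surfaces, even in the unweighted cubic lattice.

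Let us explain the obstacle. The schemes of Arora and of Mitchell \cite{Mit99} cut space recursively and enumerate the ways in which a solution may cross each cut. There are about $\log L$ levels, so the crossing of a cut of side $s$ has to be recorded with accuracy about $\eps s/\log L$. A surface crosses a cut along a system of curves. These curves can be much longer than $s$. Even when their length is $O(s)$, listing their edges at the required accuracy takes about $\eps^{-1}\log L\log\log L$ bits, which is too many to enumerate in polynomial time.

We deal with the length by searching for an \emph{improvement} of the current chain, in place of the optimal chain itself. We show that some improving cycle has bounded density at every scale. This step is related to Young's decomposition of cycles modulo $\nu$ into regular pieces \cite{You18}, to the density estimates for quasiminimizers of David and Semmes \cite{DS00}, and to the separation of dense regions by Bartal, Gottlieb and Krauthgamer \cite{BGK16}. We deal with the number of bits by using the fact that a curve of finite length is almost straight at most scales, which is the principle behind Jones's travelling salesman theorem \cite{Jon90}. Most crossings then consist essentially of a few long digital segments. The other cuts are so rare that a lower accuracy suffices on them.

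Our main result, Theorem~\ref{thm:main}, is a single polynomial-time algorithm whose approximation ratio tends to $1$ as $L$ grows. It works in every fixed ambient dimension. In particular, the ratio $1+\eps$ is achieved in time $f(\eps)L^{O(1)}$, with an exponent that does not depend on $\eps$. The result is a theoretical one: its constants are very large, and we have not tried to optimize them.

After fixing our hypotheses, we introduce in Section~\ref{sec:prelim} the notions of \emph{dissection}, \emph{pattern} and \emph{light cycle}. In Section~\ref{sec:results} we state the results and prove that light cycles suffice to improve any chain which is not nearly minimal. Section~\ref{sec:alg} contains the algorithm and its analysis.

\subsection{Hypotheses on the lattice and on the weights}

We fix an integer $d\geq3$ and a number $W\geq1$. The lattice $\T$ is the product of $d$ copies of the cycle graph with vertex set $\Z/L\Z$. Each square $\sigma$ has a rational weight $w(\sigma)\in[1,W]$. We set $\Lambda:=\log_2L$ and
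\begin{equation}\label{eq:param}
M:=\Lambda^{1.05},\qquad m:=\Lambda^{0.95},\qquad K:=\Lambda^{1/200},\qquad
q:=\big\lceil\tfrac14\log_2\Lambda\big\rceil,\qquad \alpha:=\frac1{400d}.
\end{equation}
The letter $C$ denotes positive constants depending only on $d$, whose value may change from line to line. Unless we say otherwise, distances are measured in the maximum norm.

\emph{In all the proofs we assume that $L$ exceeds a suitable constant depending on $d$ and $W$.} Smaller instances are solved exactly by exhaustive search.


\section{Preliminary notions}\label{sec:prelim}

We first fix the notation for chains and prove three filling estimates. Then we describe a hierarchy of coarse grids, and finally the family of cycles searched by the algorithm.

\subsection{Chains, slices and fillings}

A cell of $\T$ is a product of vertices and edges of the $d$ factors. All chains have coefficients in $\Z_2$ and are identified with sets of cells. We write $|X|$ for the number of cells of a chain $X$, $X(\sigma)$ for the coefficient of $\sigma$ in $X$, and $X_B$ for the part of $X$ contained in a subcomplex $B$. The weight of a $2$-chain $S$ is $w(S):=\sum_{\sigma\in S}w(\sigma)$. Two $2$-chains are \emph{homologous} if their sum is a boundary, and $\opt(S)$ is the least weight of a chain homologous to $S$.

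For a vertex $x$ and an integer $1\leq r\leq L/4$, the \emph{cube} $B(x,r)$ of radius $r$ consists of the cells all of whose points are within distance $r$ of $x$. If $Z$ is a $2$-cycle, every edge of $\partial(Z_{B(x,r)})$ lies on a square of $Z$ which belongs to $B(x,r+1)$ but not to $B(x,r)$. Hence
\begin{equation}\label{eq:coarea}
|\partial(Z_{B(x,r)})|\leq4\big(|Z_{B(x,r+1)}|-|Z_{B(x,r)}|\big).
\end{equation}

Let $a\in\{1,\ldots,d\}$ be a direction and let $\T^a$ be the product of the other $d-1$ factors. The \emph{slice} of a $2$-chain $X$ at an edge $e$ of the $a$-th factor is the $1$-chain
\[
X[e]:=\{g\mid g\text{ is an edge of }\T^a\text{ and }e\times g\in X\}.
\]
The slices of a cycle are cycles. Each square contributes to exactly two slices.

For vertices $x,y$ of $\T^a$ at distance at most $L/10$, fix a lattice path $[x,y]=[y,x]$ which joins them and stays within distance $1$ of the shortest segment between them. We take it empty if $x=y$, and equal to an edge if $x$ and $y$ are adjacent. We regard it as a $1$-chain.

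\begin{lemma}\label{lem:fill}
Let $\gamma$ be a $1$-cycle in a cube $B$ of radius $r$, and let $0<\delta\leq1$.
\begin{itemize}
\item[$(\mathrm i)$] $\gamma$ bounds in $B$ a chain with at most $|\gamma|^2$ squares.
\item[$(\mathrm{ii})$] $\gamma$ bounds in $B$ a chain with at most $C(\delta r|\gamma|+\delta^{2-d}r^2)$ squares.
\item[$(\mathrm{iii})$] Let $x,y,z$ be vertices of $\T^a$ at mutual distances at most $L/10$, spanning a triangle of Euclidean area $\mathsf A$ and perimeter $\mathsf p$. Then $[x,y]+[y,z]+[z,x]$ bounds in $\T^a$ a chain with at most $C(\mathsf A+\mathsf p)$ squares.
\end{itemize}
\end{lemma}
\begin{proof}
Decompose $\gamma$ into edge-disjoint closed trails.

$(\mathrm i)$ The steps of a trail of length $n$ can be sorted by direction with at most $n^2$ exchanges of consecutive steps having different directions. Each exchange adds the boundary of a square of $B$. The sorted closed walk is the zero chain.

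$(\mathrm{ii})$ If $\delta r<1$, then $B$ has at most $Cr^d\leq C\delta^{2-d}r^2$ squares. Otherwise let $t:=\lfloor\delta r\rfloor$, and choose in $B$ a product grid with steps at most $t$ and with at most $C\delta^{-d}$ cells. Fill the trails of length at most $t$ by $(\mathrm i)$. Divide a trail of length $n>t$ into at most $2n/t$ arcs of length at most $t$. Join each division point to a nearest grid vertex, and join consecutive grid vertices by grid paths of length at most $Ct$. Each arc gives a loop of length at most $Ct$, which we fill by $(\mathrm i)$. So far we have used at most $Ct|\gamma|$ squares. What remains is a cycle of the grid. It bounds a $2$-chain of the grid, which contains at most $C\delta^{-d}t^2$ unit squares.

$(\mathrm{iii})$ We may assume $\mathsf p\geq1$. The cycle lies in the closed $1$-neighbourhood of the triangle, which is convex. Thus it bounds in the subcomplex formed by the closed unit cubes meeting this neighbourhood. That subcomplex has at most $C(\mathsf A+\mathsf p+1)$ cells.
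\end{proof}

\subsection{Coarse grids and chords}

Let $\ell:=\lceil\Lambda\rceil$. For $0\leq j\leq\ell-2$, define
\[
V_j:=\big\{\lfloor tL2^{j-\ell}\rfloor\ \big|\ t\in\Z\big\}\subset\Z/L\Z .
\]
Then $\Z/L\Z=V_0\supset V_1\supset\cdots$, and the gaps of $V_j$ have length between $2^{j-1}$ and $2^j$.

Fix a \emph{shift} $u\in(\Z/L\Z)^d$. The points of $V_j+u_a$ divide the $a$-th factor into \emph{intervals of level $j$}. Products of such points and intervals are the \emph{cells of level $j$}, and the closed $d$-dimensional ones are called \emph{blocks}. We identify a cell of level $j$ with the sum of the unit cells of the same dimension which it contains. A \emph{chain of level $j$} is a sum of such cells. It is also a chain of every lower level.

Consider the map of the $a$-th factor which, on each interval of level $j$, stretches the last edge over the whole interval and collapses the other edges to the initial point. The product of these maps induces a chain map $P_j$ on $\T$, and likewise on each $\T^a$. This is a lattice form of the deformation of Federer and Fleming \cite{FF60}; we shall average it over shifts, as in White \cite{Whi99}. The following properties are immediate.
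\begin{itemize}
\item[(P1)] $P_0$ is the identity. $P_j$ sends a unit cell to one cell of level $j$ if all its edge factors are last edges, and to zero otherwise.
\item[(P2)] The map inducing $P_j$ is homotopic to the identity through maps which send every block of level $j$ into itself.
\item[(P3)] If $e^*$ is the last edge of the interval of level $j$ containing $e$, then $(P_jX)[e]=P_j(X[e^*])$.
\item[(P4)] If $u$ is uniformly random, a given edge in direction $a$ is a last edge of level $j$ with probability at most $2^{1-j}$. This event depends only on $u_a$.
\end{itemize}

Suppose that $\Lambda\leq2^j\leq L/M$. A \emph{$j$-pair} is a pair of vertices $x,y$ of $\T^a$, at distance at most $3\cdot2^{j+q}$, all of whose coordinates belong to the unshifted set $V_{j-q}$. For such a pair we call $P_j[x,y]$ a \emph{chord of level $j$}.

\subsection{Dissections, patterns and light cycles}

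A \emph{box} $Q$ is a product of $d$ \emph{sides}. Each side is either a whole factor of $\T$ or a path in it, possibly a single vertex. The \emph{size} $s=s(Q)$ is the largest number of edges of a side.

Suppose $s\geq1$. Let $a$ be the first direction whose side has $s$ edges, and let $Q^a\subset\T^a$ be the product of the other sides. If the $a$-th side is a whole factor, all its edges are called \emph{admissible}. If it is a path, an edge is admissible when its removal leaves two paths with at most $3s/4$ edges each. In both cases there are at least $s/2$ admissible edges. For an admissible edge $e$, the \emph{cut} $(Q,e)$ is the set of cells of $Q$ whose $a$-th factor is $e$. Its removal leaves one or two boxes, the \emph{children} of $Q$.

A \emph{root box} is $\T$ or a cube. A \emph{dissection} is obtained by cutting a root box, then its children, and so on, until only vertices remain. The boxes which get cut are its \emph{nodes}. Every cell of positive dimension of the root box belongs to the cut of exactly one node.

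\begin{lemma}\label{lem:fat}
In a dissection, for all $t\geq1$ and $\lambda\geq0$, a set of diameter at most $\lambda t$ meets at most $C(1+\lambda)^d$ nodes with size in $[t,2t)$.
\end{lemma}
\begin{proof}
An admissible edge divides a path with $s$ edges into paths with at least $s/4$ vertices. Sizes do not increase along a branch, so every side of a node $Q$ has at least $s(Q)/4$ vertices. Moreover, in $2d$ generations the size drops to at most $3/4$ of its value. Hence every vertex lies in at most $C$ nodes with size in $[t,2t)$. The claim follows by counting the vertices within distance $2t$ of the set.
\end{proof}

To a box $Q$ of size $s\geq1$ we attach a fine level and a coarse level:
\[
j^-(Q):=\max\{0,\lfloor\log_2(s/M)\rfloor\},\qquad j^+(Q):=\max\{0,\lfloor\log_2(s/m)\rfloor\}.
\]
Thus $j^-\leq j^+$, $s<2M2^{j^-}$ and $s<2m2^{j^+}$. A \emph{portal} of $Q$ is a vertex of $Q^a$ whose coordinate in each direction $b\neq a$ either belongs to $V_{j^-}+u_b$ or is an endpoint of the $b$-th side. A \emph{bar} is an axis-parallel path in $Q^a$ joining two portals. The part in $Q^a$ of an edge of level at least $j^-$ is a sum of at most two bars.

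\begin{defin}\label{def:light}
The \emph{elementary chains} of $Q$ are its bars and, if $2^{j^-}\geq\Lambda$, the parts in $Q^a$ of the chords of level $j^-$. A \emph{pattern} of $Q$ is a sum of at most $\Lambda^{0.96}$ elementary chains.

A $2$-cycle $X$ is \emph{light} if there are a shift and a dissection of a root box containing $X$ such that, for every cut $(Q,e)$ of the dissection, $X_Q[e]$ is a pattern of $Q$.
\end{defin}

A box has at most $CM^d$ bars, and at most $C(M2^q)^{2d}$ chords of level $j^-$ meet $Q^a$. Therefore, for a given shift,
\begin{equation}\label{eq:count}
\text{the number of patterns of a box is at most }\Lambda^{C\Lambda^{0.96}}\leq L,
\end{equation}
and the patterns can be listed in time $L^{O(d)}$.


\section{The main results}\label{sec:results}

\subsection{The statements}

\begin{theo}\label{thm:main}
Fix $d\geq3$ and $W\geq1$. There is a deterministic algorithm which, given $L$, the weights $w$ and a $2$-chain $S_0$ of $\T$, computes a chain $S$ homologous to $S_0$ such that
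\[
w(S)\leq\big(1+(\log_2L)^{-1/(400d)}\big)\,\opt(S_0).
\]
It runs in polynomial time, and performs $L^{O(d^2)}$ arithmetic operations up to a factor depending only on $d$ and $W$.
\end{theo}

The algorithm rests on the following structure theorem. Observe that the family of light cycles depends neither on the chain to be improved nor on the weights.

\begin{theo}\label{thm:structure}
Let $L$ be sufficiently large in terms of $d$ and $W$. If a $2$-chain $S$ satisfies $w(S)>(1+\Lambda^{-\alpha})\opt(S)$, then there exists a light $2$-boundary $X$ such that $w(S+X)\leq w(S)-1/\Lambda$.
\end{theo}

An \emph{efficient polynomial-time approximation scheme} achieves the ratio $1+\eps$ in time $f(\eps)$ times a polynomial in the input length which does not depend on $\eps$.

\begin{cor}\label{cor:main}
For fixed $d$ and $W$, each of the following problems has a deterministic efficient polynomial-time approximation scheme.
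\begin{itemize}
\item[$(\mathrm i)$] Find a $2$-chain of least weight with a given boundary, in $\T$ or in a rectangular grid $\prod_{a=1}^d[0,L_a]$.
\item[$(\mathrm{ii})$] Find a correction of least weight for a given loop-like syndrome of the toric code in dimension three or four, bit flips and phase flips being decoded separately.
\item[$(\mathrm{iii})$] For an Ising model without external field on the periodic three-dimensional cubic lattice, whose couplings have absolute values in $[1,W]$, minimize the total absolute coupling of the unsatisfied bonds.
\end{itemize}
\end{cor}

\begin{remark}
Unless $\mathrm P=\mathrm{NP}$, Theorem~\ref{thm:main} cannot be improved to an exact algorithm or to a fully polynomial scheme, already for $d=3$ and $W=25$. Indeed, Barahona \cite{Bar82} proved that finding a ground state on a three-dimensional grid with couplings in $\{-1,0,1\}$ is NP-hard. Complete such a grid to a torus with zero couplings. Replace each spin by a $2\times2\times2$ cluster with internal couplings $25$. Replace each coupling $J$ by four couplings $\pm1$ with sum $4J$. A cluster has only $24$ external bonds, so its spins agree in every ground state. Thus problem $(\mathrm{iii})$ is NP-hard on instances whose optimum is an integer of polynomial size.
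\end{remark}

\subsection{The proofs}

We prove Theorem~\ref{thm:structure} here, and deduce the other two statements in Section~\ref{sec:alg}. We need four lemmas. The first two produce an improving cycle of bounded density. The last two approximate it by a light cycle.

Set $\eps:=\Lambda^{-\alpha}$, $\theta:=\eps/(100W)$ and $\kappa:=\theta/256$. A cube $B$ of radius $\rho\leq L/8$ is \emph{detachable} from a $2$-cycle $Z$ if $|Z_B|\geq\kappa\rho^2/4$ and $\partial(Z_B)$ bounds in $B$ a chain with at most $\theta|Z_B|$ squares.

\begin{lemma}\label{lem:density}
There is a number $H_0$ with $1\leq H_0\leq C\theta^{1-d}$ such that the following holds for every $2$-cycle $Z$ and every power of two $r$ with $1\leq r\leq L/16$.
\begin{itemize}
\item[$(\mathrm i)$] If $x$ is a vertex of a square of $Z$ and $|Z_{B(x,r)}|<\kappa r^2$, then some cube $B(x,\rho)$ with $\rho<r$ is detachable from $Z$.
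\item[$(\mathrm{ii})$] If $H\geq H_0$ and $|Z_{B(x,r)}|>Hr^2$ for some $x$, then some cube $B$ of radius $\rho<2r$ is detachable from $Z$ and satisfies $|Z_B|>H\rho^2/4$.
\end{itemize}
\end{lemma}
\begin{proof}
$(\mathrm i)$ We may assume that $r$ is the least power of two satisfying the hypothesis at $x$. Then $r\geq2$ and $|Z_{B(x,r/2)}|\geq\kappa r^2/4$. By \eqref{eq:coarea}, there is a cube $B=B(x,\rho)$ with $r/2\leq\rho<r$ and $|\partial(Z_B)|\leq8\kappa r$. Lemma~\ref{lem:fill}$(\mathrm i)$ fills this boundary with at most $64\kappa^2r^2=\theta\kappa r^2/4\leq\theta|Z_B|$ squares.

$(\mathrm{ii})$ We may assume that $r$ is the least power of two satisfying the hypothesis at some vertex $x$. We take $H_0$ larger than the number of squares in a cube of radius $1$, so that $r\geq2$. The cube $B(x,2r)$ is a union of $4^d$ cubes of radius $r/2$, whence $|Z_{B(x,2r)}|\leq CHr^2$. By \eqref{eq:coarea}, there is a cube $B=B(x,\rho)$ with $r\leq\rho<2r$ and $|\partial(Z_B)|\leq CHr$. Lemma~\ref{lem:fill}$(\mathrm{ii})$ gives a filling with at most $C(\delta H+\delta^{2-d})r^2$ squares. Take for $\delta$ a small multiple of $\theta$, and for $H_0$ a large multiple of $\theta^{1-d}$. Then the filling has at most $\theta Hr^2<\theta|Z_B|$ squares.
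\end{proof}

\begin{defin}
Let $R$ be an integer with $1\leq R\leq L/8$. A $2$-cycle $Y$ is \emph{regular of scale $R$} if:
\begin{itemize}
\item[$(\mathrm a)$] $Y$ lies in a cube of radius $R$, or $R=\lfloor L/8\rfloor$;
\item[$(\mathrm b)$] for all $1\leq t\leq r$, every set of vertices of $Y$ with mutual distances at least $t$ and diameter at most $r$ has at most $K(r/t)^2$ elements.
\end{itemize}
\end{defin}

Such a cycle has diameter at most $CR$. Taking $t=1$, we see that $|Y|\leq CKR^2$.

\begin{lemma}\label{lem:regular}
If $w(S)>(1+\eps)\opt(S)$, then there is a $2$-boundary $Y$, regular of some scale $R$, such that $w(S+Y)\leq w(S)-R^2/K$.
\end{lemma}
\begin{proof}
For a $2$-chain $X$, set
\begin{equation}\label{eq:cost}
c(X):=w(S+X)-w(S)=\sum_{\sigma\in X\setminus S}w(\sigma)-\sum_{\sigma\in X\cap S}w(\sigma)
\end{equation}
and $f(X):=c(X)+\frac\eps4|X|$. Both are sums over the squares of $X$, with terms of absolute value at most $W$ and $2W$ respectively. If $S^*$ is an optimal chain homologous to $S$, then
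\[
c(S+S^*)<-\tfrac\eps2w(S)\leq-\tfrac\eps4|S+S^*|.
\]
So there are boundaries with $f<0$. Let $Z$ be one of them with the least number of squares.

\emph{Construction of $Y$.} If no cube is detachable from $Z$, set $R:=\lfloor L/8\rfloor$ and $Y:=Z$. Otherwise, let $B$ be a detachable cube of least radius, and call this radius $R$. Let $F$ be a chain in $B$ with $\partial F=\partial(Z_B)$ and with the least number of squares, and set $Y:=Z_B+F$. This is a cycle in a cube, hence a boundary. In both cases Lemma~\ref{lem:density} gives, for all powers of two $r$ with $1\leq r\leq R/2$,
\begin{equation}\label{eq:Zdensity}
|Z_{B(x,r)}|\leq H_0r^2\ \text{ for all }x,\qquad |Z_{B(x,r)}|\geq\kappa r^2\ \text{ for all vertices }x\text{ of }Z.
\end{equation}

\emph{The gain.} In the first case \eqref{eq:Zdensity} gives $|Z|\geq\kappa R^2/16$, so $c(Y)\leq-\eps\kappa R^2/64$. In the second case the boundary $Z+Y=(Z\setminus Z_B)+F$ has fewer squares than $Z$, so $f(Z+Y)\geq0$. Hence $f(Z\setminus Z_B)\geq-2W|F|$, and $f(Z_B)<2W|F|$. Since $|F|\leq\theta|Z_B|$, we obtain
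\[
c(Y)\leq c(Z_B)+W|F|\leq\big(3W\theta-\tfrac\eps4\big)|Z_B|\leq-\eps\kappa R^2/20 .
\]
By \eqref{eq:param}, $64/(\eps\kappa)\leq K$ for large $L$. Thus $c(Y)\leq-R^2/K$ in both cases.

\emph{Regularity.} Property $(\mathrm a)$ is clear. We claim that
\begin{equation}\label{eq:compare}
|Y_{B'}|\leq4|Z_{B'}|\quad\text{for every cube $B'$ detachable from $Y$.}
\end{equation}
In the first case there are no such cubes. In the second, let $G$ be a chain in $B'$ with $\partial G=\partial(Y_{B'})$ and $|G|\leq\theta|Y_{B'}|$. The nearest-point retraction of $B'$ onto $B\cap B'$ is cellular, fixes $\partial G$ and does not increase $|G|$. So we may assume that $G$ lies in $B$. Then
\[
F+Y_{B'}+G=(F\setminus F_{B'})+Z_{B\cap B'}+G
\]
is a chain in $B$ with the same boundary as $F$. The minimality of $F$ gives $|F_{B'}|\leq|Z_{B'}|+\theta|Y_{B'}|$. Since $|Y_{B'}|\leq|F_{B'}|+|Z_{B'}|$, the claim follows.

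Let $r$ be a power of two with $1\leq r\leq R/2$. By \eqref{eq:Zdensity}, every cube $B'$ of radius $\rho<R$ satisfies $|Z_{B'}|\leq CH_0\rho^2$. Apply Lemma~\ref{lem:density}$(\mathrm{ii})$ to $Y$, with $H$ a large constant multiple of $H_0$. Its conclusion would contradict \eqref{eq:compare}. Writing $\nu(x,r):=|Y_{B(x,r)}|+|Z_{B(x,r)}|$, we deduce that
\begin{equation}\label{eq:upper}
\nu(x,r)\leq CH_0r^2\quad\text{for all }x.
\end{equation}
We also have
\begin{equation}\label{eq:lower}
\nu(x,2r)\geq\kappa r^2\quad\text{for all vertices $x$ of $Y$.}
\end{equation}
Indeed, if $B(x,r)$ contains a vertex of $Z$, this follows from \eqref{eq:Zdensity}. If it does not, then by \eqref{eq:compare} no cube contained in $B(x,r)$ is detachable from $Y$, and we use Lemma~\ref{lem:density}$(\mathrm i)$.

Now consider a set $E$ as in $(\mathrm b)$, with parameters $t\leq r$. If $t>R/2$, then $|E|\leq C$. Otherwise we may assume $r\leq CR$. Let $t'$ be the largest power of two not exceeding $t$. The cubes $B(x,2t')$ with $x\in E$ have overlap at most $C$. Their union is covered by $C$ cubes whose radius is a power of two not exceeding $\min\{r,R/2\}$. By \eqref{eq:upper} and \eqref{eq:lower},
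\[
|E|\leq C\kappa^{-1}H_0(r/t)^2\leq C\theta^{-d}(r/t)^2 .
\]
Finally, $C\theta^{-d}=C(100W)^d\Lambda^{1/400}\leq K$ for large $L$.
\end{proof}

Next we show that the slices of the coarsened cycles have short descriptions on average. Let $\mathcal J$ be the set of levels $j$ such that $\Lambda\leq2^j\leq L/M$. By an \emph{item of level $j$} we mean a chord of level $j$, or the boundary of a square of level $j$, in some $\T^a$. By (P3), the chain $P_jY$ has the same slice at all the edges of an interval of level $j$.

\begin{lemma}\label{lem:straight}
For every $2$-cycle $Y$ there is a shift with the following property. For each $j\in\mathcal J$, each direction and each interval of level $j$, the corresponding slice of $P_jY$ can be written as a sum of items of level $j$. If $N_j$ is the total number of summands used at level $j$, then
\[
\sum_{j\in\mathcal J}4^jN_j\leq C\Lambda^{3/4}|Y|.
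\]
\end{lemma}
\begin{proof}
Decompose all the slices $Y[e]$, in all directions, into edge-disjoint closed trails. Their total length is $2|Y|$. Let $x(0),\ldots,x(n)=x(0)$ be one of them, and put $x(t):=x(n)$ for $t>n$. For $2^i\leq L/100$, define the inscribed polygon
\[
p_i:=\sum_{t\geq0}\big[x(t2^i),x((t+1)2^i)\big].
\]
Then $p_0$ is the trail. If $2^i\geq n$, then $p_i=0$. Otherwise $p_i$ has at most $2n/2^i$ nontrivial terms.

For $i\geq1$, the chain $p_{i-1}+p_i$ is a sum of at most $2n/2^i$ triangular cycles as in Lemma~\ref{lem:fill}$(\mathrm{iii})$, of perimeter at most $2^{i+1}$. Each has two sides from $p_{i-1}$ and one from $p_i$. Define its \emph{excess} $\xi\geq0$ as the sum of the Euclidean lengths of the first two sides minus that of the third. By Heron's formula, its area is at most $C2^{3i/2}\xi^{1/2}$.

Let $\mathsf A_i$ and $\Xi_i$ be the total area and the total excess of these triangles, over all trails. The excesses telescope, so $\sum_i\Xi_i\leq2|Y|$. Two applications of the Cauchy--Schwarz inequality give
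\begin{equation}\label{eq:jones}
\mathsf A_i\leq C2^i(\Xi_i|Y|)^{1/2},\qquad\sum_i2^{-i}\mathsf A_i\leq C\Lambda^{1/2}|Y|.
\end{equation}

Fix $j\in\mathcal J$. Replace each trail by $p_{j+q}$, and round the coordinates of the vertices of this polygon down to $V_{j-q}$. The rounding adds two triangular cycles for each side, of area at most $C4^j$ and perimeter at most $C2^{j+q}\leq C4^j$. By Lemma~\ref{lem:fill}$(\mathrm{iii})$, we obtain decompositions
\[
Y[e]=g_{j,e}+\partial F_{j,e},
\]
where $g_{j,e}$ is a sum of $k_{j,e}$ paths $[x,y]$ joining $j$-pairs, and
\[
\sum_ek_{j,e}\leq C2^{-j-q}|Y|,\qquad
\sum_e|F_{j,e}|\leq C\sum_{i\leq j+q}\mathsf A_i+C\Lambda|Y|+C2^{j-q}|Y|.
\]
In the last bound, the second term accounts for the perimeters and the third for the rounding.

These decompositions do not depend on the shift, which we now choose at random. By (P3), the slice of $P_jY$ on an interval with last edge $e$ is $P_jg_{j,e}+\partial P_jF_{j,e}$. This is a sum of items. By (P1) and (P4),
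\[
\mathbb E[4^jN_j]\leq C2^j\sum_ek_{j,e}+C2^{-j}\sum_e|F_{j,e}|.
\]
Sum over $j\in\mathcal J$, using \eqref{eq:jones} and $2^j\geq\Lambda$. The result is at most
\[
C\big(2^{-q}\Lambda+2^q\Lambda^{1/2}+1\big)|Y|\leq C\Lambda^{3/4}|Y|.
\]
Some shift does at least as well as the average.
\end{proof}

\begin{lemma}\label{lem:light}
If $Y$ is regular of scale $R$, then there is a $3$-chain $A$ such that $Y+\partial A$ is light and
\[
|A|\leq CK^3\Lambda^{-1/20}R^2.
\]
\end{lemma}
\begin{proof}
Fix the shift and the items given by Lemma~\ref{lem:straight}. If $Y$ lies in a cube of radius $R$, let $Q_0$ be the concentric cube of radius $2R$. Otherwise let $Q_0:=\T$. In both cases $s(Q_0)\leq CR$. Only levels up to $j^+(Q_0)$ will be considered.

\medskip
\emph{Step 1: coarse cycles.} Call a block \emph{occupied} if it contains a square of $Y$. Let $U_i$ be the union of the occupied blocks of level $i$, and let $Y_i:=P_iY$. By (P2), $Y_i$ lies in $U_i$ and is homologous to $Y$ there. Since $U_{i-1}\subset U_i$, for each $i\geq1$ there is a $3$-chain $D_i$ of level $i-1$, contained in $U_i$, such that
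\[
\partial D_i=Y_{i-1}+Y_i .
\]
These chains lie in $Q_0$, because $2^i\leq s(Q_0)/m$.

\medskip
\emph{Step 2: the chain $A$.} Suppose we are given a dissection of $Q_0$ and, at each node $Q$, a level $j(Q)\in\{j^-(Q),j^+(Q)\}$. For a $3$-cell $\tau$ in the cut of $Q$, define
\[
A(\tau):=\sum_{i=1}^{j(Q)}D_i(\tau),
\]
and let $A$ vanish outside $Q_0$. Put $X:=Y+\partial A$.

We compute $X$ on a cut $(Q,e)$. Write $j=j(Q)$ and $s=s(Q)$, and let $\sigma$ be a square of the cut. A $3$-cell $\tau\supset\sigma$ which lies in $Q$ belongs to the same cut. If $\tau$ lies in $Q_0$ but not in $Q$, it is obtained by extending $\sigma$ along an edge $e'$ which leaves a side of $Q$ at one of its endpoints. This edge was removed at an ancestor $Q'$ of $Q$, and $\tau$ belongs to the cut $(Q',e')$. At most $2d$ ancestors occur in this way. Since $Y=Y_j+\partial\sum_{i=1}^jD_i$, we get
\begin{equation}\label{eq:slice}
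X(\sigma)=Y_j(\sigma)+\sum_{\tau}\ \sum_{\min\{j,j(Q')\}<i\leq\max\{j,j(Q')\}}D_i(\tau),
\end{equation}
where $\tau$ ranges over the $3$-cells of the second kind and $Q'$ is the corresponding ancestor.

Every $D_i$ in \eqref{eq:slice} has level at least $j^-(Q)$. For a fixed endpoint of a side of $Q$, each of the cells of level $i-1$ which form $D_i$ contributes at most two bars to $X_Q[e]$. The chains $D_i$ with $2^i>s$ all have level $\lfloor\log_2s\rfloor$, and at most $C$ cells of that level meet $Q$. So together they contribute at most $C$ bars.

To count the other terms, define a \emph{corner} of $(Q,j,e)$ as a pair formed by an ancestor $Q'$ and an occupied block of level $i$, subject to three conditions: $i$ is in the range of \eqref{eq:slice}; $2^i\leq s$; and the block contains a $3$-cell of the cut of $Q'$ which has a face in $(Q,e)$. We have shown that
\begin{equation}\label{eq:corners}
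X_Q[e]=(Y_j)_Q[e]+\big(\text{a sum of at most }C(1+\#\text{corners})\text{ bars}\big).
\end{equation}
This description depends only on the choices made at $Q$ and at its ancestors.

Let $n_i(Q,e)$ be the number of occupied blocks of level $i$ containing a cell of the cut $(Q,e)$. Each such block contains at most $C4^i$ unit cells of $D_i$ belonging to the cut. Hence
\begin{equation}\label{eq:Sigma}
|A|\leq C\Sigma,\qquad\text{where }\ \Sigma:=\sum_{(Q,e)}\ \sum_{i=1}^{j(Q)}4^in_i(Q,e).
\end{equation}

\medskip
\emph{Step 3: the choice of levels and cuts.} We proceed from the root downwards. Consider a node $Q$ of size $s$, the choices at its ancestors having been made. All means are taken over its admissible edges $e$. If $2^i\leq s$, regularity shows that at most $CK(s/2^i)^2$ occupied blocks of level $i$ meet $Q$. Each of them contains a cell of $(Q,e)$ for at most $2^i$ edges $e$. Therefore
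\begin{equation}\label{eq:mean}
\text{the mean of $n_i(Q,e)$ is at most }CKs/2^i.
\end{equation}

Call $Q$ \emph{large} if $j^-(Q)\in\mathcal J$. For a large node and an admissible edge $e$, count the corners of $(Q,j^-,e)$, together with those items of the slice $Y_{j^-}[e]$ which meet $Q^a$. Let $\beta(Q)$ be the mean of this count. Call $Q$ \emph{good} if it is large and $\beta(Q)\leq m$, and \emph{bad} otherwise. Set
\[
j(Q):=j^-(Q)\ \text{ if $Q$ is good},\qquad j(Q):=j^+(Q)\ \text{ if $Q$ is bad}.
\]

We claim that in both cases \eqref{eq:corners} expresses $X_Q[e]$ as a sum of elementary chains whose mean number is at most $CKm$. If $Q$ is good, this follows from the definition. Suppose that $Q$ is bad. The chain $(Y_j)_Q[e]$ is a sum of at most $Cn_j(Q,e)$ bars, and there are at most $Cn_i(Q,e)$ corners of each level $i>j$. By \eqref{eq:mean}, the mean of the total is at most $CKs/2^j\leq CKm$.

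It remains to count the corners with $j(Q')<i\leq j$. These exist only if $j\geq1$, in which case $2^j\leq s/m$. The second inequality of \eqref{eq:choice} below has already been arranged at each ancestor $Q'$. It shows that at most $CKM$ blocks can occur in these corners. Each occurs for at most a fraction $2\cdot2^j/s\leq2/m$ of the admissible edges. Their mean number is thus at most $CKM/m\leq CKm$, and the claim is proved.

By Markov's inequality, some admissible edge $e$ makes three given nonnegative quantities at most four times their means. So, using the claim and \eqref{eq:mean}, we can choose $e$ such that $X_Q[e]$ is a sum of at most $CKm$ elementary chains and, with $j=j(Q)$,
\begin{equation}\label{eq:choice}
\sum_{i=1}^{j}4^in_i(Q,e)\leq CKs2^j,\qquad\sum_{i\geq j,\ 2^i\leq s}n_i(Q,e)\leq CKM.
\end{equation}
The constants in \eqref{eq:choice} come from \eqref{eq:mean} alone, so they do not grow from one generation to the next. Since $CKm=C\Lambda^{0.955}\leq\Lambda^{0.96}$, the resulting cycle $X$ is light.

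\medskip
\emph{Step 4: the estimate of $\Sigma$.} A node contributes to $\Sigma$ only if $j(Q)\geq1$ and it lies within distance $s(Q)$ of $Y$. Call the nodes with the latter property \emph{near}. By \eqref{eq:choice}, a node of size $s$ contributes at most $CKs^2/M$ if it is good, and at most $CKs^2/m$ if it is bad.

By regularity and Lemma~\ref{lem:fat}, there are at most $CK(R/t)^2$ near nodes with size in $[t,2t)$. A node which is not large has size less than $2M\Lambda$. Hence
\begin{equation}\label{eq:near}
\sum_{Q\text{ near}}s(Q)^2\leq CK\Lambda R^2,\qquad\sum_{Q\text{ near, not large}}s(Q)^2\leq CK(\log\Lambda)R^2 .
\end{equation}
This already gives the rough bound
\begin{equation}\label{eq:rough}
\Sigma\leq CK^2\Lambda R^2/m .
\end{equation}
To improve it, we estimate the sum of $s(Q)^2\beta(Q)$ over the large nodes.

Consider an item of level $j$. Its product with the interval to which it is attached has diameter at most $C2^{j+q}\leq CM2^j$. The nodes with $j^-=j$ have size in $[M2^j,2M2^j)$. By Lemma~\ref{lem:fat}, the item is counted at no more than $C$ nodes, each time for at most a fraction $2/M$ of the admissible edges. So it contributes at most $CM4^j$ to the sum.

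Consider a pair formed by a node $Q'$ and a block of level $i$, and suppose that it is a corner of $(Q,j^-(Q),e)$ for a large node $Q$ of size $s$. Since $j^-(Q)\leq j(Q')$, we have $j^-(Q)<i\leq j(Q')$. Thus the pair is one of those counted in $\Sigma$, with weight $4^i$, and $2^i\leq s\leq M2^i$. It is a corner for at most a fraction $2\cdot2^i/s$ of the admissible edges of $Q$, so it adds at most $2s2^i$ to $s^2\beta(Q)$. By Lemma~\ref{lem:fat}, the block meets at most $C$ such nodes in each dyadic range of sizes. In total the pair contributes at most $CM4^i$.

By Lemma~\ref{lem:straight}, by \eqref{eq:rough} and by $|Y|\leq CKR^2$, it follows that
\[
\sum_{Q\text{ large}}s(Q)^2\beta(Q)\leq CM\sum_{j\in\mathcal J}4^jN_j+CM\Sigma\leq CK^2M\Lambda^{3/4}R^2 .
\]
A large bad node has $\beta(Q)>m$. Together with \eqref{eq:near}, this shows that the sum of $s(Q)^2$ over the near bad nodes is at most $CK^2\Lambda^{0.85}R^2$. Therefore
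\[
\Sigma\leq\frac{CK}M\cdot K\Lambda R^2+\frac{CK}m\cdot K^2\Lambda^{0.85}R^2\leq CK^3\Lambda^{-1/20}R^2,
\]
and \eqref{eq:Sigma} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $Y$ and $R$ from Lemma~\ref{lem:regular}, and $A$ from Lemma~\ref{lem:light}. The cycle $X:=Y+\partial A$ is a light boundary. Since $|\partial A|\leq6|A|$,
\[
w(S+X)-w(S)\leq-\frac{R^2}K\big(1-CWK^4\Lambda^{-1/20}\big).
\]
We have $K^4\Lambda^{-1/20}=\Lambda^{-3/100}$. For large $L$, the right-hand side is therefore at most $-R^2/(2K)\leq-1/\Lambda$.
\end{proof}


\section{An improvement algorithm}\label{sec:alg}

Let $S$ be a $2$-chain and let $c$ be the function defined in \eqref{eq:cost}. We show how to minimize $c$ over all light boundaries by dynamic programming.

For a $2$-chain $X$ and directions $a<b$, let $h_{ab}(X)$ be the parity of the number of squares of $X$ whose $a$-th and $b$-th factors are both the edge $[0,1]$. The corresponding cocycles form a basis of $H^2(\T;\Z_2)$. Hence a cycle $X$ is a boundary if and only if the vector $h(X):=(h_{ab}(X))_{a<b}$ vanishes.

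Fix a shift. Let $Q$ be a box, $\zeta$ a $1$-chain in $Q$ and $v$ a vector of $\binom d2$ bits. Consider the $2$-chains $X$ in $Q$ such that $\partial X=\zeta$, $h(X)=v$, and $Q$ can be cut recursively down to its vertices with $X$ meeting every cut in a pattern. Let $\Phi(Q,\zeta,v)$ be the minimum of $c$ over these chains, or $+\infty$ if there are none.

If $Q$ is a vertex, the only candidate is $X=0$. Otherwise every candidate is the disjoint union of a chain $e\times\pi$ in the first cut and of one chain in each child $Q_k$. Therefore
\begin{equation}\label{eq:dp}
\Phi(Q,\zeta,v)=\min\Big\{c(e\times\pi)+\sum_k\Phi\big(Q_k,\zeta'_{Q_k},v_k\big)\Big\},\qquad\zeta':=\zeta+\partial(e\times\pi).
\end{equation}
The minimum is taken over the admissible edges $e$, the patterns $\pi$ of $Q$ for which $\zeta'$ has no edge in the cut $(Q,e)$, and the vectors $v_k$ with $\sum_kv_k=v+h(e\times\pi)$. The least value of $c$ on light boundaries is the minimum of $\Phi(Q_0,0,0)$ over all shifts and all root boxes $Q_0$.

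Let us count the triples reached from these initial ones. In such a triple, $\zeta$ is the part in $Q$ of the sum of the chains $\partial(e'\times\pi')$ chosen at the ancestors of $Q$. An ancestor contributes only if its edge $e'$ has an endpoint in the corresponding side of $Q$, so at most $2d$ ancestors contribute. Each contribution is determined by a box, an edge and a pattern. There are $L^{O(d)}$ boxes, and by \eqref{eq:count} each has at most $L$ patterns. Thus only $L^{O(d^2)}$ triples are reached. By storing their values, we evaluate \eqref{eq:dp} and recover a minimizer with $L^{O(d^2)}$ operations.

\begin{alg}\label{alg:main}\leavevmode
\begin{enumerate}
\item Set $S:=S_0$.
\item Using \eqref{eq:dp} for all shifts and all root boxes, find a light boundary $X$ which minimizes $w(S+X)$.
\item If $w(S+X)\leq w(S)-1/\lceil\Lambda\rceil$, replace $S$ by $S+X$ and go back to Step~2.
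\item Return $S$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} only adds boundaries, so its output is homologous to $S_0$. Since $w(S_0)\leq CWL^d$, Step~2 is executed at most $CWL^d\Lambda$ times. All the costs computed are signed sums of input weights, and have polynomial length. When the algorithm stops, no light boundary lowers the weight by $1/\Lambda$ or more. Theorem~\ref{thm:structure} then gives $w(S)\leq(1+\Lambda^{-\alpha})\opt(S_0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\eps>0$ now be arbitrary. If $\Lambda^{-\alpha}>\eps$, then $L$ is bounded in terms of $\eps$ and we use exhaustive search. So it suffices to reduce each problem to Theorem~\ref{thm:main}.

$(\mathrm i)$ In $\T$, find one chain with the given boundary by Gaussian elimination. The chains with this boundary fall into $2^{\binom d2}$ homology classes, obtained from the first one by adding coordinate $2$-tori. Run the algorithm in each class and keep the best result.

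A rectangular grid embeds in the torus of side $L:=2\max_aL_a+2$. Give weight $W$ to the additional squares. The maps $x_a\mapsto\min\{\mathrm{dist}(x_a,0),L_a\}$ define a cellular retraction onto the grid, which sends each square to at most one square. It fixes the prescribed boundary and does not increase weights. Hence the two optima agree, and we may retract the solution found in the torus.

$(\mathrm{ii})$ A correction of a loop-like syndrome $\gamma$ is a $2$-chain with boundary $\gamma$ in $\T$, or in the dual lattice, which is again a periodic cubical lattice. So this is a case of $(\mathrm i)$.

$(\mathrm{iii})$ Place the spins at the centres of the $3$-cells of $\T$, and weight each square by the absolute value of the coupling across it. Let $S_0$ be the set of squares with negative coupling. If $A$ is the set of cells with spin $-1$, the unsatisfied bonds are dual to the squares of $S_0+\partial A$. Thus the minimum is $\opt(S_0)$. From the output $S$ of the algorithm we recover a spin configuration by solving $\partial A=S+S_0$.
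\end{proof}


\end{document}
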